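\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}

\title{A Short Proof of the Classification of CM Torsion in Degree $2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourdon and Chaos determined the new torsion subgroups of elliptic curves with complex multiplication over number fields of degree $2p$, where $p>5$ is prime. We give a short proof of their theorem. A new torsion subgroup generates its field of definition, so the main theorem of complex multiplication gives one equation for the degree of that field. The classification comes from comparing the factors in this equation.
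\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup of an elliptic curve $E$ over a number field $F$ is finite. Mazur \cite{Mazur} found the fifteen possibilities for $F=\Q$, and Merel \cite{Merel} bounded $\#E(F)_{\tors}$ in terms of $[F:\Q]$ alone. For curves with \textbf{complex multiplication (CM)}, explicit lists are available in many degrees: in degree $1$ by Olson \cite{Olson}, in degrees up to $13$ by Clark, Corn, Rice, and Stankewicz \cite{CCRS}, and in every odd degree by Bourdon, Clark, and Stankewicz \cite{BCS} and Bourdon and Pollack \cite{BP}.

Say that a group \emph{occurs in degree $d$} if it is isomorphic to $E(F)_{\tors}$ for a CM elliptic curve $E$ over a number field $F$ of degree $d$. It is \textbf{new} in degree $d$ if, in addition, it occurs in no proper divisor of $d$. A group occurring in degree $d$ occurs in every multiple of $d$ \cite[Theorem 2.1]{BCS}, so the classification problem comes down to the following.

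\begin{question}
Which groups are new in degree $d$?
\end{question}

Bourdon and Chaos gave the answer when $d$ is twice a prime.

\begin{thm}[Bourdon, Chaos {\cite[Theorem 1.2]{BCh}}]\label{main}
Let $p>5$ be prime, let $[F:\Q]=2p$, and let $E/F$ have CM by the order of discriminant $\Delta$. The group $T=E(F)_{\tors}$ is new exactly in the following cases:
\begin{enumerate}
\item $T\cong\Z/23\Z$, with $p=11$ and $\Delta=-115$.
\item $T\cong\Z/47\Z$, with $p=23$ and $\Delta=-235$.
\item $T\cong\Z/(2p+1)\Z$, with $2p+1$ prime, $\bigl(\frac{\Delta}{2p+1}\bigr)=1$, and\\ $\Delta\in\{-11,-19,-27,-43,-67,-163\}$.
\item $T\cong\Z/2(2p+1)\Z$, with $2p+1$ prime, $\bigl(\frac{\Delta}{2p+1}\bigr)=1$, and $\Delta\in\{-8,-12,-16,-28\}$.
\item $T\cong\Z/2\Z\times\Z/2(2p+1)\Z$, with $2p+1$ prime, $\bigl(\frac{\Delta}{2p+1}\bigr)=1$, and $\Delta=-7$.
\item $T\cong\Z/49\Z$, with $p=7$ and $\Delta=-3$.
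\item $T\cong\Z/(6p+1)\Z$, with $6p+1$ prime and $\Delta=-3$.
\item $T\cong\Z/2(4p+1)\Z$, with $4p+1$ prime and $\Delta=-4$.
\end{enumerate}
Thus only finitely many $j$-invariants carry new groups, and outside cases (1) and (2) the order has class number $1$.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem \ref{main}. We also show that every listed case is realized (Proposition \ref{exist}).

The proof in \cite{BCh} starts from the formulas of Bourdon and Clark \cite{BC1,BC2} for the least degree in which a given group embeds in a CM elliptic curve. These formulas have five local cases over the CM field, and an eight-case criterion is needed to pass to $\Q$. Candidate exponents are then listed and eliminated for six classes of orders in turn, and a second round of lemmas finds the group structures. Along the way the argument uses a theorem of Parish, a computed table from \cite{BCS}, and the classifications in degree $2$ and in prime degree. Later work of Clark \cite{Clark} and Clark and Saia \cite{CS} computes the degrees of CM points on the modular curves $X_1(M,N)$ by means of isogeny volcanoes. It applies in every degree, but it is a much longer route to Theorem \ref{main}.

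We use none of those results. Our inputs are the main theorem of complex multiplication, the facts about class numbers that \cite{BCh} also uses, and the existence of nine small torsion groups in degree at most $2$. Let $\OO$ be the CM order, with fraction field $K$, class number $h$, and $\omega$ units. Let $I\subset\OO$ be the annihilator of $T$, and write $\OO/I\cong\Z/M\Z\times\Z/N\Z$ with $M\mid N$. If $T$ is new, then $E$ and the points of $T$ cannot be defined over a smaller field, and this gives the \emph{equality}
\[
h\,\varphi(N)\,\psi(M)=\omega\,[FK:K],\qquad\text{where }\ \psi(M)=M\prod_{\ell\mid M}\Bigl(1-\Bigl(\frac{\Delta}{\ell}\Bigr)\frac1\ell\Bigr).
\]
Because $M$ and $N$ are the invariants of $\OO/I$ rather than of $T$, this one formula covers all orders and the conductor never appears. In \S3 we prove it and deduce that $p\mid\varphi(N)$. In \S4 we divide it by $\omega p$ to get a product of four positive integers which is at most $2$, and we read off the theorem.

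\begin{remark}
The statement of Theorem \ref{main} is entirely due to Bourdon and Chaos, and our tools have well-known precedents. Lemma \ref{degree} is a form of the degree formula for ray class fields of orders; compare \cite{Stevenhagen}, \cite[Theorem 4.7]{CP}, and the use of annihilators to count Cartan orbits in \cite[\S7]{BC1}. Lemma \ref{conj} uses complex conjugation in the manner of \cite{Kwon,CCS,BCS}, and its last assertion is \cite[Lemma 3.15]{BCS}. Tate normal form underlies the computations of \cite{CCRS}, and descent of the whole torsion subgroup to a subfield appears in \cite[Theorem 1.6]{BCS}. Our contribution is to combine these ideas so that the least-degree formulas and the lists of candidate exponents become unnecessary.
\end{remark}

\section{Background and Notation}

Number fields are subfields of $\Qbar\subset\C$, and $G_F$ is the absolute Galois group of $F$. Throughout, $p>5$ and $\ell$ are primes, and $\OO$ is the order of discriminant $\Delta$ in an imaginary quadratic field $K$. We write $h$ for its class number and $\omega=\#\OO^\times$. Thus $\omega=6$ for $\Delta=-3$, $\omega=4$ for $\Delta=-4$, and $\omega=2$ otherwise.

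Let $\chi(\ell)=\bigl(\frac{\Delta}{\ell}\bigr)$ be the Kronecker symbol. The ring $\OO/\ell\OO$ is $\F_\ell\times\F_\ell$, $\F_\ell[x]/(x^2)$, or $\F_{\ell^2}$ according as $\chi(\ell)=1$, $0$, or $-1$, so it has $(\ell-1)(\ell-\chi(\ell))$ units. The function $\psi$ of the introduction is multiplicative, with $\psi(\ell^a)=\ell^{a-1}(\ell-\chi(\ell))$. In particular,
\begin{equation}\label{psi1}
\psi(M)=1\quad\Longleftrightarrow\quad M=1,\ \text{ or }\ M=2\text{ and }\chi(2)=1.
\end{equation}

If $E/F$ has CM by $\OO$, then by \cite[Theorem II.2.2]{Silverman}
\begin{equation}\label{semilinear}
\sigma(\alpha Q)=\sigma(\alpha)\,\sigma(Q)\qquad(\sigma\in G_F,\ \alpha\in\OO,\ Q\in E(\Qbar)).
\end{equation}
We need the main theorem of complex multiplication in the following form. See \cite[\S4]{Stevenhagen}, or \cite[Theorem 1.4 and \S2.1]{BC1}.

\begin{thm}\label{CM}
Let $E$ be an elliptic curve with CM by $\OO$, defined over $H=K(j(E))$. Then $[H:K]=h$. For each $N\geq1$, the $\OO/N\OO$-module $E[N]$ is free of rank one, and $G_H$ acts on it through a character $\rho_N\colon G_H\to(\OO/N\OO)^\times$. The images of $\rho_N$ and of $\OO^\times$ together generate $(\OO/N\OO)^\times$.
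\end{thm}

Next come the facts about class numbers. For maximal orders, the first two are the solutions of the class number one and two problems by Heegner, Baker, and Stark \cite[p.~229]{Cohen}, and the other orders are found from \cite[Theorem 7.24]{Cox}. The third is Gauss's genus theory \cite[Proposition 3.11]{Cox}.

\begin{thm}\label{class}
\leavevmode
\begin{enumerate}
\item $h=1$ if and only if $-\Delta\in\{3,4,7,8,11,12,16,19,27,28,43,67,163\}$.
\item $h=2$ if and only if $-\Delta$ is one of
\begin{gather*}
15,\,20,\,24,\,32,\,35,\,36,\,40,\,48,\,51,\,52,\,60,\,64,\,72,\,75,\,88,\,91,\,99,\\
100,\,112,\,115,\,123,\,147,\,148,\,187,\,232,\,235,\,267,\,403,\,427.
\end{gather*}
\item If $h>1$ is odd, then $\Delta=-q^a$ or $-4q^a$ for a prime $q\equiv3\pmod4$ and an odd $a$.
\end{enumerate}
\end{thm}

Each of the nine groups
\begin{equation}\label{old}
\Z/m\Z\ \ (m=1,2,3,4,6),\qquad \Z/2\Z\times\Z/m\Z\ \ (m=2,4,6),\qquad \Z/3\Z\times\Z/3\Z
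\end{equation}
occurs in degree $1$ or $2$, so none is new in degree $2p$. Six of them occur over $\Q$ \cite{Olson}. The others, of orders $8$, $12$, and $9$, occur for $y^2=x^3+4x$ over $\Q(i)$ and for $y^2=x^3+1$ and $y^2=x^3+16$ over $\Q(\sqrt{-3})$; see also \cite[\S4.2]{CCRS}.

Finally, we recall \textbf{Tate normal form} \cite{Kubert}. Let $P\in E(F)$ have order at least $4$. Moving $P$ to the origin and its tangent line to $y=0$ gives an equation $y^2+a_1xy+a_3y=x^3+a_2x^2$ with $a_2a_3\neq0$. Only the scalings $(x,y)\mapsto(u^2x,u^3y)$ preserve these conditions, and exactly one of them makes $a_2=a_3$. So there is exactly one change of Weierstrass coordinates over $\Qbar$ which brings $(E,P)$ to the form
\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0),
\]
and it is defined over $F$. In particular, no nontrivial automorphism of $E$ fixes $P$.

\section{Constraining the Exponent of New Subgroups}

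\subsection{Two Lemmas on Annihilators}
Let $E/\Qbar$ have CM by $\OO$, and let $S\subset E(\Qbar)$ be a finite subgroup of exponent $N\geq4$. Put $E$ in Tate normal form with respect to a point of order $N$ in $S$, and let $\Q(E,S)$ be the field generated by $b$, $c$, and the coordinates of the points of $S$. For $\sigma\in G_\Q$ we have
\begin{equation}\label{moduli}
\sigma\text{ fixes }\Q(E,S)\quad\Longleftrightarrow\quad\text{some isomorphism }E\to E^\sigma\text{ agrees with }\sigma\text{ on }S.
\end{equation}
Indeed, the right side does not depend on the model of $E$, and in Tate normal form such an isomorphism can only be the identity.

Let $I=\{\alpha\in\OO:\alpha S=0\}$. Since $I\cap\Z=N\Z$, there is an isomorphism of additive groups
\[
\OO/I\cong\Z/M\Z\times\Z/N\Z\qquad\text{with }M\mid N.
\]
Here $m\mid M$ if and only if $I\subset m\OO$. As the annihilator of $E[m]$ is $m\OO$, we get
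\begin{equation}\label{full}
E[m]\subset S\quad\Longrightarrow\quad m\mid M.
\end{equation}
For $\ell\mid N$, the ring $\OO/(I+\ell\OO)$ is $\OO/\ell\OO$ if $\ell\mid M$, and it is $\F_\ell$ otherwise. Since $\F_\ell$ is not a quotient of $\F_{\ell^2}$,
\begin{equation}\label{inert}
\ell\mid N\ \text{ and }\ \chi(\ell)=-1\quad\Longrightarrow\quad\ell\mid M.
\end{equation}

\begin{lem}\label{degree}
If $F=\Q(E,S)$, then $h\,\varphi(N)\,\psi(M)=\omega\,[FK:K]$.
\end{lem}

\begin{proof}
Take a model of $E$ over $H=K(j(E))\subset FK$. By \eqref{moduli}, an element $\sigma\in G_H$ fixes $F$ if and only if $\rho_N(\sigma)$ is congruent modulo $I$ to an element of $\Aut(E)=\OO^\times$. Thus $G_{FK}$ is the kernel of $G_H\to(\OO/I)^\times/\OO^\times$. This map is onto by Theorem \ref{CM}, because a surjection of finite rings is surjective on units. Also $\OO^\times$ injects into $(\OO/I)^\times$, because no nontrivial automorphism fixes a point of order $N$. Hence
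\[
\omega\,[FK:K]=h\cdot\#(\OO/I)^\times.
\]
An element of $\OO/I$ is a unit if and only if it is a unit in $\OO/(I+\ell\OO)$ for each $\ell\mid N$. Therefore
\[
\#(\OO/I)^\times=MN\prod_{\ell\mid N}\Bigl(1-\frac1\ell\Bigr)\prod_{\ell\mid M}\Bigl(1-\frac{\chi(\ell)}{\ell}\Bigr)=\varphi(N)\,\psi(M).\qedhere
\]
\end{proof}

\begin{lem}\label{conj}
Suppose $K\not\subset F=\Q(E,S)$, and let $k=N/M$. Then $k\mid\Delta$, and if $4\mid k$, then $16\mid\Delta$. Moreover, $S$ contains no $E[m]$ with $m\geq3$.
\end{lem}

\begin{proof}
Use the Tate model over $F$, and choose $\sigma\in G_F$ which is nontrivial on $K$. By \eqref{semilinear}, we have $\sigma(\alpha Q)=\bar\alpha Q$ for all $\alpha\in\OO$ and $Q\in S$, so $\bar I=I$. The ideal $J=M^{-1}I$ then satisfies $\bar J=J$ and $\OO/J\cong\Z/k\Z$. In particular $\OO=\Z+J$, so we may write $\OO=\Z+\Z\tau$ with $\tau\in J$. Both $\tau+\bar\tau$ and $\tau\bar\tau$ lie in $J\cap\Z=k\Z$, and the claims about $k$ follow from
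\[
\Delta=(\tau+\bar\tau)^2-4\tau\bar\tau.
\]
If $E[m]\subset S$, then $\tau Q=\sigma(\tau Q)=\bar\tau Q$ for all $Q\in E[m]$. So $\tau-\bar\tau=2\tau-(\tau+\bar\tau)$ lies in $m\OO$, and $m\mid2$.
\end{proof}

\subsection{Locating the prime $p$}
Let $E/F$ have CM by $\OO$, where $[F:\Q]$ divides $2p$, and let $T=E(F)_{\tors}$ have exponent $N\geq4$. We apply \S3.1 with $S=T$. The field $F_0=\Q(E,T)$ lies in $F$, and the Tate model of $E$ is a curve over $F_0$ whose torsion subgroup is still $T$. Call $E/F$ \textbf{minimal} if $F=F_0$. In that case, with $e=[FK:K]$, Lemma \ref{degree} reads
\begin{equation}\label{key}
h\,\varphi(N)\,\psi(M)=\omega e,\qquad e=\begin{cases}[F:\Q]/2&\text{if }K\subset F,\\ [F:\Q]&\text{if }K\not\subset F.\end{cases}
\end{equation}

\begin{lem}\label{smallM}
If $E/F$ is minimal and $[F:\Q]\mid 2p$, then no prime $\ell\geq5$ divides $M$.
\end{lem}

\begin{proof}
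Otherwise \eqref{key} shows that $(\ell-1)(\ell-\chi(\ell))$ divides $2\omega p\in\{4p,8p,12p\}$. If $\chi(\ell)=1$, this divisor is a square greater than $4$, and if $\chi(\ell)=-1$, it is a multiple of $24$. Neither is possible. If $\chi(\ell)=0$, then $\omega=2$ and $\ell(\ell-1)\mid4p$. This forces $\ell=p$ and $p-1\mid4$, contrary to $p>5$.
\end{proof}

\begin{prop}\label{exponent}
Let $E/F$ be a CM elliptic curve with $[F:\Q]=2p$. If $T=E(F)_{\tors}$ is new, then its exponent $N$ satisfies $p\mid\varphi(N)$.
\end{prop}

\begin{proof}
Since $T$ is not in the list \eqref{old}, we have $N\geq4$. Since $T$ occurs over $F_0$, the curve $E/F$ is minimal. So \eqref{key} holds with $e\in\{p,2p\}$.

Suppose $p\nmid\varphi(N)$. By Lemma \ref{smallM}, $\psi(M)$ has no prime factor greater than $3$. Hence $p\mid h$, so $\omega=2$ and
\begin{equation}\label{small}
\frac hp\cdot\varphi(N)\cdot\psi(M)=\begin{cases}2&\text{if }K\subset F,\\4&\text{if }K\not\subset F.\end{cases}
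\end{equation}
The group $T$ contains no $E[m]$ with $m\geq3$. For $K\not\subset F$ this is Lemma \ref{conj}. For $K\subset F$ it follows from \eqref{psi1} and \eqref{full}, as $\varphi(N)\geq2$ forces $\psi(M)=1$. Thus $T$ is $\Z/N\Z$ or $\Z/2\Z\times\Z/N\Z$, and \eqref{old} excludes $N=4$ and $N=6$.

It follows that $\varphi(N)\geq4$. By \eqref{small} we must have $K\not\subset F$, $h=p$, $\psi(M)=1$, and $\varphi(N)=4$. So $M\leq2$, and $N\in\{5,8,10,12\}$ is divisible by $5$ or by $4$. Now apply Lemma \ref{conj}. If $5\mid N$, then $5\mid\Delta$. If $4\mid N$, then $\Delta$ is even, so $M=1$ by \eqref{psi1}, and so $16\mid\Delta$. Both conclusions contradict Theorem \ref{class}(3).
\end{proof}

\section{Identifying the New Torsion Subgroups}

We allow any degree dividing $2p$ in the next statement, so that the argument which finds the groups also shows that they are new.

\begin{prop}\label{groups}
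Let $E/F$ have CM by $\OO$, where $[F:\Q]\mid2p$. Suppose the exponent $N$ of $T=E(F)_{\tors}$ satisfies $p\mid\varphi(N)$. Then $[F:\Q]=2p$, and one of cases (1)--(8) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
It suffices to prove this over $F_0$, so assume $E/F$ is minimal. Choose a prime power $n=\ell^a$ exactly dividing $N$ with $p\mid\varphi(n)$. Then $\ell\geq p\geq7$, so $\ell\nmid M$ by Lemma \ref{smallM}, and $\chi(\ell)\neq-1$ by \eqref{inert}. Hence $\omega\mid\ell-1$: this is clear for $\omega=2$, and for $\Delta=-3,-4$ it says that $\chi(\ell)=1$. Therefore $\omega p\mid\varphi(n)$, and \eqref{key} becomes
\begin{equation}\label{four}
h\cdot\frac{\varphi(n)}{\omega p}\cdot\varphi(N/n)\cdot\psi(M)=\frac ep\leq2,
\end{equation}
where the four factors on the left are positive integers.

\emph{Suppose $\chi(\ell)=1$.} Since $\ell$ divides $N/M$ but not $\Delta$, Lemma \ref{conj} gives $K\subset F$, and so $e\leq p$. Thus $e=p$, $[F:\Q]=2p$, and all four factors in \eqref{four} equal $1$. In particular $h=1$ and $\ell^{a-1}(\ell-1)=\omega p$. If $a=1$, then $n=\omega p+1$ is prime. If $a>1$, then $\ell=p$, $a=2$, and $p-1=\omega$, which means $\Delta=-3$, $p=7$, and $n=49$.

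\emph{Suppose $\chi(\ell)=0$.} Then $\omega=2$, and $\ell-1$ is an even divisor of $4p$ greater than $4$, so $(\ell-1)/2\in\{p,2p\}$. If $h=1$, Theorem \ref{class}(1) gives $(\ell-1)/2\in\{3,5,9,21,33,81\}$, which is impossible. So $h=2$, $[F:\Q]=e=2p$, and the other three factors in \eqref{four} equal $1$. Hence $n=\ell=2p+1\geq15$. By Theorem \ref{class}(2), $\ell$ is one of $17$, $23$, $29$, $31$, $37$, $41$, $47$, $61$, $89$. Only $23$ and $47$ have the form $2p+1$, and they give $(\Delta,p)=(-115,11)$ and $(-235,23)$.

In both cases $N\in\{n,2n\}$ and $\psi(M)=1$. As $\ell\nmid M$, \eqref{full} gives $T\cong\Z/n\Z\times E(F)[2]$. It remains to find $E(F)[2]$.

If $\chi(2)=-1$, then $M=1$ by \eqref{psi1}, so $N$ is odd by \eqref{inert}. This gives cases (1), (2), (3), (6), and (7). Otherwise $\Delta\neq-115,-235$, so $h=1$ and $K\subset F$. Then $G_F$ acts on the three points of order $2$ through the group $(\OO/2\OO)^\times$ of order $2-\chi(2)$. If $\chi(2)=1$, it fixes all three, which gives case (5). If $\chi(2)=0$, it fixes at least one, and it cannot fix all three by \eqref{full}, since $M=1$. This gives cases (4) and (8).
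\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T$ is new, then Propositions \ref{exponent} and \ref{groups} place it in one of the eight cases. Conversely, each listed group has exponent $N$ with $p\mid\varphi(N)$, so by Proposition \ref{groups} it does not occur in degree $1$, $2$, or $p$. The thirteen orders of class number $1$ and the two of class number $2$ in the list account for $17$ $j$-invariants in all.
\end{proof}

The same lemmas produce the curves.

\begin{prop}\label{exist}
Let $\Delta$ and $p$ be as in one of cases (1)--(8) of Theorem \ref{main}. Then the group given in that case is the torsion subgroup of an elliptic curve with CM by $\OO$ over a number field of degree $2p$.
\end{prop}

\begin{proof}
Let $n$ be the odd part of the order of the group, so that $\varphi(n)=\omega p$. Since $j(\C/\OO)$ is real, there is an elliptic curve $E$ with CM by $\OO$ over a real number field. We will choose an $\OO$-submodule $S\subset E[n]$ which is cyclic of order $n$ as a group. Then $\OO/I\cong\Z/n\Z$, and $F=\Q(E,S)$ has $[FK:K]=hp$ by Lemma \ref{degree}.

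In cases (3)--(8), $n$ is a power of a prime $\ell$ with $\chi(\ell)=1$, so $\OO/n\OO\cong\Z/n\Z\times\Z/n\Z$ as rings. Let $S\subset E[n]\cong\OO/n\OO$ be one of the two factors. Then $K\subset F$ by Lemma \ref{conj}, and $h=1$, so $[F:\Q]=2p$.

In cases (1) and (2), $n$ is an odd prime dividing $\Delta$, and we take $S=\sqrt\Delta\,E[n]$. By \eqref{semilinear}, complex conjugation preserves this group of prime order, so it acts on it by $\pm1$. Then $F$ is real by \eqref{moduli}, and $h=2$, so again $[F:\Q]=2p$.

The Tate model of $E$ over $F$ has a rational point of order $n$, and Proposition \ref{groups} identifies its torsion subgroup as the required group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCh}
A.~Bourdon and H.~P. Chaos, \emph{Torsion for CM elliptic curves defined over number fields of degree $2p$}, arXiv:2110.07819.

\bibitem{BC1}
A.~Bourdon and P.~L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. \textbf{305} (2020), 43--88.

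\bibitem{BC2}
A.~Bourdon and P.~L. Clark, \emph{Torsion points and isogenies on CM elliptic curves}, J. Lond. Math. Soc. (2) \textbf{102} (2020), 580--622.

\bibitem{BCS}
A.~Bourdon, P.~L. Clark, and J.~Stankewicz, \emph{Torsion points on CM elliptic curves over real number fields}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8457--8496.

\bibitem{BP}
A.~Bourdon and P.~Pollack, \emph{Torsion subgroups of CM elliptic curves over odd degree number fields}, Int. Math. Res. Not. IMRN (2017), 4923--4961.

\bibitem{CP}
F.~Campagna and R.~Pengo, \emph{Entanglement in the family of division fields of elliptic curves with complex multiplication}, Pacific J. Math. \textbf{317} (2022), 21--66.

\bibitem{Clark}
P.~L. Clark, \emph{CM elliptic curves: volcanoes, reality and applications, Part I}, arXiv:2212.13316.

\bibitem{CCS}
P.~L. Clark, B.~Cook, and J.~Stankewicz, \emph{Torsion points on elliptic curves with complex multiplication}, Int. J. Number Theory \textbf{9} (2013), 447--479.

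\bibitem{CCRS}
P.~L. Clark, P.~Corn, A.~Rice, and J.~Stankewicz, \emph{Computation on elliptic curves with complex multiplication}, LMS J. Comput. Math. \textbf{17} (2014), 509--535.

\bibitem{CS}
P.~L. Clark and F.~Saia, \emph{CM elliptic curves: volcanoes, reality and applications, Part II}, arXiv:2212.13327.

\bibitem{Cohen}
H.~Cohen, \emph{A course in computational algebraic number theory}, Graduate Texts in Mathematics, vol.~138, Springer, 1993.

\bibitem{Cox}
D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{Kubert}
D.~S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.

\bibitem{Kwon}
S.~Kwon, \emph{Degree of isogenies of elliptic curves with complex multiplication}, J. Korean Math. Soc. \textbf{36} (1999), 945--958.

\bibitem{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 33--186.

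\bibitem{Merel}
L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem{Olson}
L.~D. Olson, \emph{Points of finite order on elliptic curves with complex multiplication}, Manuscripta Math. \textbf{14} (1974), 195--205.

\bibitem{Silverman}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~151, Springer, 1994.

\bibitem{Stevenhagen}
P.~Stevenhagen, \emph{Hilbert's 12th problem, complex multiplication and Shimura reciprocity}, Class field theory: its centenary and prospect, Adv. Stud. Pure Math., vol.~30, Math. Soc. Japan, 2001, pp.~161--176.

\end{thebibliography}

\end{document}
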